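\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ualg}{\mathcal{U}^{\infty}_{\rm alg}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rrb}{\boldsymbol{\varrho}}
\newcommand{\ux}{\underline{x}}
\newcommand{\Coin}{C_0^{\infty}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Stability from Semiboundedness:\\[4pt]
Quantum Weak Energy Inequalities,\\[6pt]
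Ground States and Passivity}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
{\small\noindent{\bf Abstract.}
Fewster and Verch proved that a $C^*$-dynamical system on a static,
spatially compact spacetime has a passive state if its energy density
obeys a quantum weak energy inequality, and that quiescent states are
passive. We derive both assertions from one application of the
Cauchy--Schwarz inequality to the averaged energy. The approximation of
arbitrary cyclic processes by products of exponentials, which earlier
proofs either establish or postulate, is not needed. Under the original
hypotheses the argument gives more: the system has a ground state, and
every quiescent state is a ground state, with no clustering assumption.
Conversely, every ground state is quiescent for a suitable energy
density.}

\section{Introduction}

The energy density of a quantum field can have negative expectation
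values \cite{EGJ}. Ford \cite{Ford} observed that, if their size and
duration were unrestricted, they could be used to defeat the second law
of thermodynamics. The restrictions which have since been found for free
fields (see, e.g., \cite{Few00}) are known as {\it quantum weak energy
inequalities} (QWEIs). They bound weighted time averages of the energy
density from below, uniformly in the state.

Fewster and Verch \cite{FV} turned the link with thermodynamics into a
theorem. Let $(\cA,\{\alpha_t\}_{t\in\RR})$ be a $C^*$-dynamical system,
that is, a unital $C^*$-algebra with a strongly continuous group of
automorphisms. Let $\delta$ be the generator and $D(\delta)$ its domain.
According to Pusz and Woronowicz \cite{PW}, the second law is expressed
by calling a state $\omega$ {\it passive} if
\begin{equation}\label{passive}
 -i\,\omega(U^*\delta(U))\ge 0\,,\qquad U\in\cU_0(\delta)\,,
\end{equation}
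where $\cU_0(\delta)$ consists of the unitaries in $D(\delta)$ lying in
the identity component of the unitary group of $\cA$. The left-hand side
is the work done on the system in a cyclic process. A state is a {\it
ground state} if
\begin{equation}\label{ground}
 -i\,\omega(A^*\delta(A))\ge 0\,,\qquad A\in D(\delta)\,,
\end{equation}
so ground states are passive by definition. The main theorem of
\cite{FV} (Thm.~2.3 there) says that a static QWEI forces the existence
of a passive state, and that a state for which the QWEI bound disappears
in the limit of long averaging times (a {\it quiescent} state) is itself
passive.

The proof in \cite{FV} minimizes the work over a group of regular
unitaries. To reach all of $\cU_0(\delta)$ it invokes a result of
\cite{PW}, which factorizes each such unitary into exponentials of
hermitean elements of $D(\delta)$, and then approximates the product in
the graph norm of $\delta$. The simplest version known to us is due to
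Fewster \cite{Few05b}. It proves the existence assertion by the same
minimization, and includes the approximation of unitaries among its
hypotheses. In these works, and in the reviews \cite{Few05a,FV15}, ground
states are obtained only under an additional clustering condition
\cite[Thm.~2.5(a)]{FV}.

Our observation is that \eqref{ground} is easier to prove than
\eqref{passive}. It is a condition on a linear space, so it need only be
checked on a core for $\delta$, and the structure of the unitary group
of $\cA$ plays no part. To see why it holds, think of the averaged energy
as an operator $H$, which the QWEI allows us to shift so that its
infimum is zero. Formally,
\begin{equation}\label{idea}
 -i\,\varphi(A^*\delta(A))=\varphi(A^*HA)-\varphi(A^*AH)\,.
\end{equation}
The first term on the right is non-negative, and by the Cauchy--Schwarz
inequality the second should be small whenever $\varphi(H)$ is small.
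Lemma~\ref{Lmain} makes this precise without constructing any operator.

Several ingredients are borrowed. The identity \eqref{idea} appears in
the proof of \cite[Thm.~2.5]{FV}, where its last term is controlled by
clustering. The passage to a weak-$*$ cluster point and the smoothing
step in Lemma~\ref{Lcore} are also in \cite{FV}. The pattern of
Lemma~\ref{Lmain} goes back to Powers and Sakai \cite{PS}, who obtained
ground states of approximately inner dynamics as limits of zero-energy
states of bounded positive Hamiltonians. What we add is the estimate
\eqref{CS}, which lets this classical idea work with the energy supplied
by a QWEI.

Sec.~\ref{sect:main} contains the complete proof. Sec.~\ref{sect:sharp},
on which that proof does not depend, shows that the result is optimal.
The verification of the hypotheses for the free scalar field in
\cite[Sec.~4]{FV} is a separate matter which we do not revisit.

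\section{Ground states from quantum weak energy inequalities}
\label{sect:main}

We adopt the setting of \cite[Sec.~2]{FV}. Spacetime is
$\RR\times\Sigma$, where $\Sigma$ is a compact Riemannian manifold with
volume measure $d\mu$. For $f\in\Coin(\RR)$ and $A\in\cA$ we write
$\alpha_fA=\int dt\,f(t)\alpha_t(A)$. The following data are given.

\medskip\noindent
{\it Observables.} $\cW^\infty$ is a norm-dense subspace of $\cA$,
contained in $\bigcap_n D(\delta^n)$ and stable under adjoints and under
all the maps $\alpha_f$. We let $\cU^\infty$ be the group of unitaries
$e^{iA_1}\cdots e^{iA_N}$, with the $A_j$ hermitean elements of the
$*$-algebra generated by $\cW^\infty$. The $*$-algebra
$\Ualg\subset D(\delta)$ generated by $\cU^\infty$ is just its linear
span, because $\cU^\infty$ is a group.

\medskip\noindent
{\it States.} $\cS$ is a convex set of states on $\cA$ which contains
$\varphi(A^*\cdot A)/\varphi(A^*A)$ whenever $\varphi\in\cS$,
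$A\in\Ualg$ and $\varphi(A^*A)\ne0$. We let $\cV$ be the linear span of
the functionals $\varphi(A\,\cdot\,B)$ with $\varphi\in\cS$ and
$A,B\in\Ualg$.

\medskip\noindent
{\it Energy density.} $\rrb:\cV\to C^1(\RR\times\Sigma)$ is a linear map
whose spatial integral generates the dynamics at every time. That is,
with $\ell_A=\ell(\,\cdot\,A)$ and ${}_A\ell=\ell(A\,\cdot\,)$,
\begin{equation}\label{gen}
 \int_\Sigma d\mu(\ux)\,\rrb[\ell_A-{}_A\ell](t,\ux)
 =-i\,\ell(\delta(A))\,,
 \qquad \ell\in\cV,\ A\in\Ualg,\ t\in\RR\,.
\end{equation}
(In \cite{FV}, condition (i) gives \eqref{gen} at $t=0$, and condition
(ii) says that the left-hand side is constant in $t$.)

\medskip
Throughout, $g$ denotes a non-zero real function in $\Coin(\RR)$, and
$g_\lambda(t)=g(\lambda t)$.

\begin{Definition}[{\cite[Def.~2.1]{FV}}]\label{Def}
Let $\omega\in\cS$.
\begin{itemize}
\item[(a)] $\omega$ fulfills a {\bf static QWEI} if for each $g$ there is
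a locally integrable function $q(g;\cdot)\ge0$ on $\Sigma$ with
\begin{equation}\label{qwei}
 \int dt\,g^2(t)\,\bigl(\rrb[\varphi]-\rrb[\omega]\bigr)(t,\ux)
 \ge -q(g;\ux)\,,\qquad \varphi\in\cS,\ \ux\in\Sigma\,.
\end{equation}
\item[(b)] $\omega$ is {\bf quiescent} if, in addition, each point of
$\Sigma$ has an open neighbourhood $O$ such that
$\|g_\lambda^2\|_{L^1}^{-1}\int_O d\mu(\ux)\,q(g_\lambda;\ux)\to0$ as
$\lambda\to0^+$, for every $g$.
\end{itemize}
\end{Definition}
{\it Remark.} Covering $\Sigma$ by finitely many neighbourhoods, we see
that
\[
 Q(g):=\frac{1}{\|g^2\|_{L^1}}\int_\Sigma d\mu(\ux)\,q(g;\ux)
\]
is finite in case (a), and that $Q(g_\lambda)\to0$ as $\lambda\to0^+$ in
case (b).

\medskip
We need one elementary density statement. Since $\delta$ is a closed
derivation, $D(\delta)$ is a Banach algebra in the graph norm
$\|A\|_\delta=\|A\|+\|\delta(A)\|$.

\begin{Lemma}\label{Lcore}
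$\Ualg$ is dense in $D(\delta)$ in the graph norm.
\end{Lemma}
{\it Proof.} Let $\cC$ be its closure. For hermitean $W\in\cW^\infty$ the
exponential series shows that $(e^{isW}-\one)/(is)\to W$ in the graph
norm as $s\to0$. Hence $\cW^\infty\subset\cC$. As
$\delta(\alpha_fA)=-\alpha_{\dot f}A$, each $\alpha_f$ is bounded from
$(\cA,\|\cdot\|)$ to $(D(\delta),\|\cdot\|_\delta)$. It maps the dense
subspace $\cW^\infty$ into $\cC$, and therefore maps all of $\cA$ into
$\cC$. Finally, if $A\in D(\delta)$ then
$\delta(\alpha_fA)=\alpha_f\delta(A)$, so $\alpha_fA\to A$ in the graph
norm as $f$ runs through an approximate identity. \eop

Our main result contains Thms.~2.3 and 2.5(a) of \cite{FV}.

\begin{Theorem}\label{Tmain}
If some $\omega\in\cS$ fulfills a static QWEI, then
$(\cA,\{\alpha_t\}_{t\in\RR})$ has a ground state, and in particular a
passive state. If $\omega$ is quiescent, then $\omega$ itself is a ground
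state, and in particular passive.
\end{Theorem}

Both parts come from the next lemma. Let us call a linear map
$E:\cV\to\CC$ a {\it positive energy} if $E\ge0$ on $\cS$ and
\begin{equation}\label{comm}
 E(\ell_A-{}_A\ell)=-i\,\ell(\delta(A))\,,\qquad \ell\in\cV,\ A\in\Ualg\,.
\end{equation}

\begin{Lemma}\label{Lmain}
Let $E_n$ be positive energies, and let $\varphi_n\in\cS$ satisfy
$\epsilon_n:=E_n(\varphi_n)\to0$. Then every weak-$*$ cluster point
$\sigma$ of the sequence $\varphi_n$ is a ground state.
\end{Lemma}
{\it Proof of Lemma \ref{Lmain}.} The sesquilinear form
$h_n(A,B)=E_n\bigl(\varphi_n(A^*\cdot B)\bigr)$ on $\Ualg$ is positive
semidefinite, because $\varphi_n(A^*\cdot A)$ is a non-negative multiple
of an element of $\cS$. Taking $\ell=\varphi_n(A^*\,\cdot\,)$ in
\eqref{comm} gives
\begin{equation}\label{key}
 -i\,\varphi_n(A^*\delta(A))=h_n(A,A)-h_n(A^*A,\one)\,.
\end{equation}
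For $U\in\cU^\infty$ this yields $h_n(U,U)\le\epsilon_n+\|\delta(U)\|$,
since $h_n(\one,\one)=\epsilon_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 |h_n(U,\one)|^2\le\bigl(\epsilon_n+\|\delta(U)\|\bigr)\,\epsilon_n
 \longrightarrow0\,.
\end{equation}
For any $A\in\Ualg$, the element $A^*A$ is a finite linear combination of
such $U$. So the last term in \eqref{key} tends to zero, while
$h_n(A,A)\ge0$. Therefore $-i\,\sigma(A^*\delta(A))\ge0$ for all
$A\in\Ualg$. This expression is continuous in the graph norm, and
Lemma~\ref{Lcore} extends the inequality to $D(\delta)$. \eop

\noindent
{\it Proof of Thm.~\ref{Tmain}.} For $\ell\in\cV$ put
\[
 F_g(\ell)=\frac{1}{\|g^2\|_{L^1}}\int_\Sigma d\mu(\ux)\int dt\,g^2(t)\,
 \bigl(\rrb[\ell]-\ell(\one)\rrb[\omega]\bigr)(t,\ux)\,.
\]
By \eqref{qwei} and $F_g(\omega)=0$, the number $m_g=\inf_{\cS}F_g$ lies
in $[-Q(g),0]$. Set $E_g(\ell)=F_g(\ell)-m_g\ell(\one)$. Since
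$\ell_A-{}_A\ell$ vanishes on $\one$, averaging \eqref{gen} over $t$
gives \eqref{comm}. Thus $E_g$ is a positive energy, and
\[
 \inf_{\cS}E_g=0\,,\qquad E_g(\omega)=-m_g\le Q(g)\,.
\]
For the first assertion, fix $g$ and apply Lemma~\ref{Lmain} with
$E_n=E_g$ and any $\varphi_n\in\cS$ such that $E_g(\varphi_n)\to0$. A
cluster point exists because the state space of $\cA$ is weak-$*$
compact. For the second, apply it with $E_n=E_{g_{1/n}}$ and
$\varphi_n=\omega$. \eop

\noindent
{\it Remarks.}\\[2pt]
(i) The existence assertion uses the QWEI for only one $g$, and only
after integration over $\Sigma$. Convexity of $\cS$ is never used.\\[4pt]
(ii) In the variant of \cite{Few05b} one postulates a $*$-algebra,
preserving $\cS$, whose unitaries approximate every element of
$\cU_0(\delta)$ in the graph norm. With that hypothesis
Lemma~\ref{Lcore} can be omitted altogether. Take $\cU^\infty$ to be the
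unitary group of that algebra; then \eqref{key} and \eqref{CS} give
\eqref{passive} on $\cU^\infty$, and hence on $\cU_0(\delta)$ by
continuity.

\section{Sharpness of the result}
\label{sect:sharp}

The existence of a ground state is strictly stronger than the existence
of a passive state. Consider the continuous functions on the circle,
with the rotations as dynamics, so that $\delta=d/d\theta$. If $\omega$
is given by normalized Lebesgue measure, then $-i\,\omega(U^*\delta(U))$
is the winding number of $U$. It vanishes on $\cU_0(\delta)$, so $\omega$
is passive. However, $A(\theta)=e^{-i\theta}$ satisfies
$-iA^*\delta(A)=-\one$, so there is no ground state.

On the other hand, nothing beyond the ground state property can be
deduced from quiescence in this generality.

\begin{Proposition}\label{Pconv}
Let $\Sigma$, $(\cA,\{\alpha_t\}_{t\in\RR})$ and $\cW^\infty$ be given. A
state $\omega$ is a ground state if and only if it is quiescent for some
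$\cS\ni\omega$ and $\rrb$ as in Sec.~\ref{sect:main}.
\end{Proposition}
{\it Proof.} One direction is Thm.~\ref{Tmain}. For the other we use the
following standard fact \cite[Prop.~5.3.19]{BR2}. In the GNS
representation $(\cH,\pi,\Omega)$ of a ground state there is a
selfadjoint $H\ge0$ with $H\Omega=0$,
$e^{itH}\pi(A)e^{-itH}=\pi(\alpha_t(A))$ and $e^{itH}\in\pi(\cA)''$.
Differentiation shows that, for $A\in D(\delta)$, the operator $\pi(A)$
preserves $D(H)$ and
\begin{equation}\label{Hcomm}
 [H,\pi(A)]=-i\,\pi(\delta(A))\quad\text{on }D(H)\,.
\end{equation}
Let $\cS$ be the convex hull of the states induced by unit vectors in
$D(H)$. Each $\ell\in\cV$ is a finite sum
$\sum_j\langle\psi_j,\pi(\,\cdot\,)\chi_j\rangle$ with
$\psi_j,\chi_j\in D(H)$, and we define $\rrb[\ell]$ to be the constant
function $\mu(\Sigma)^{-1}\sum_j\langle\psi_j,H\chi_j\rangle$. This is
well defined: if $\ell=0$, the bicommutant theorem gives
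$\sum_j\langle\psi_j,e^{itH}\chi_j\rangle=0$, and we may differentiate at
$t=0$. Now \eqref{Hcomm} gives \eqref{gen}, even for all
$A\in D(\delta)$. Since $H\ge0$ and $H\Omega=0$, the inequality
\eqref{qwei} holds with $q=0$. \eop

\section{Conclusion}

On a spatially compact static spacetime, a QWEI makes the averaged energy
a semibounded quadratic form, and states which nearly minimize this form
accumulate only at ground states. This accounts for both halves of the
theorem of Fewster and Verch, and it removes the clustering hypothesis
from their result on ground states. As our assumptions are theirs,
Thm.~\ref{Tmain} applies to the $C^*$-dynamical system which they
associate with the free scalar field.

Like the passive state of \cite{FV}, the ground state in the first part
of Thm.~\ref{Tmain} is a weak-$*$ limit. We make no claim that it belongs
to $\cS$ or is normal with respect to $\omega$; see
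\cite[Thm.~2.6]{FV} for a discussion of normality in terms of energy
compactness.

\end{document}
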